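\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\eps}{\varepsilon}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Truncated branching random walks]
{Approximating the strong critical parameter \\ of branching random walks by duality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a branching random walk on a weighted graph in which each vertex can host
at most $m$ particles. Bertacchi and Zucca proved that, if the graph is quasi-transitive
or has an automorphism with an infinite orbit, then the strong critical parameter of this
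process tends to that of the unrestricted one as $m\to\infty$.
We give a short proof of their theorem under the same hypotheses.
The block construction is replaced by a pointwise inequality between the generator
of the truncated process and that of a contact process on $\Z$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

A branching random walk (BRW) describes a population spread over the vertices of a
weighted graph $(X,\mu)$. Each particle dies at rate $1$ and, while it is alive at $x$,
places children at $y$ at rate $\lambda\mu(x,y)$. Particles do not interact, so a
vertex may become arbitrarily crowded. The simplest way to model limited resources is to
cancel every birth onto a vertex which already hosts $m$ particles. The resulting process is
called BRW$_m$; for $m=1$ it is the contact process.

Start from one particle at a vertex $o$. The population survives \emph{globally} if it
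never dies out, and \emph{locally} if $o$ is occupied at arbitrarily large times.
The weak and strong critical parameters of the BRW are
\begin{equation}\label{eq:critical}
\begin{split}
\lambda_w&:=\inf\{\lambda>0:\ \Prob(\text{global survival})>0\},\\
\lambda_s&:=\inf\{\lambda>0:\ \Prob(\text{local survival})>0\},
\end{split}
\end{equation}
and those of the BRW$_m$ are denoted by $\lambda_w^m$ and $\lambda_s^m$.

The main theorem of Bertacchi and Zucca \cite[Theorem 5.1]{BZ09} says that
$\lambda_s^m\to\lambda_s$ whenever $(X,\mu)$ is quasi-transitive or has an automorphism
with an infinite orbit. Their proof is a block construction. Asymptotics for the mean of the BRW and
the central limit theorem show that a large colony is likely to produce large colonies nearby.
Auxiliary processes, truncated in the number of generations and of births, transfer this estimate
to the BRW$_m$ and control the dependence between colonies. A comparison with a one-dependent
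oriented percolation completes the argument. The same strategy was later used in discrete time
\cite{Z11} and on the percolation cluster of $\Z^d$ \cite{BZ15}. M\"uller \cite{M15}
introduced a different method, based on invariant percolation, for the global survival of
discrete-time truncated processes on non-amenable Cayley graphs.

We prove the theorem in its full generality (Theorem~\ref{th:main}), oriented
graphs included, with no space-time blocks, moment asymptotics or dependent percolation.
We place a chain of test functions $f_i$, $i\in\Z$, on $X$ and consider
\[
H(\eta,A)=\exp\Big(-\sum_{i\in A}z_i\Big),\qquad z_i=\sum_{x\in X}\eta(x)f_i(x),
\]
where $\eta$ is a configuration of particles and $A\subset\Z$ is finite. For large $m$,
applying the generator of the BRW$_m$ to $H$ gives at most what one gets by applying the generator of a
supercritical contact process in the variable $A$. The reason is a dichotomy. If no
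vertex in the support of $f_i$ is full, then $z_i$ does not feel the truncation, and a linear
inequality for $f_i$ applies. If some vertex is full, then $z_i$ is at least of order $m$, and the
recovery term of the contact process, which is proportional to $e^{z_i}-1$, outweighs everything else.

Apart from textbook tools, we use only the classical fact that the contact process on $\Z$
survives when the infection rate is large \cite{H74,HL78}. It takes the place of the existence of a
supercritical phase for oriented percolation in \cite{BZ09}, and by itself it says nothing about
values of $\lambda$ close to $\lambda_s$.

Several ingredients come from earlier work. The reduction to a finite supercritical set, and
the idea of repeating it along a ray, are in \cite{BZ09}. Dualities with an error term are treated in
\cite[Section 4.4]{EK86}. Athreya and Swart \cite{AS05} used one with an exponential duality
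function and an error of constant sign (a \emph{subduality}) to compare branching-coalescing
particles with a super random walk. In \cite{AS10} they compared a contact process on the
hierarchical group with coarser contact processes by means of generator computations.
Our contribution is the subduality of Lemma~\ref{lem:dual} and its use in this problem.

The paper is organized as follows. Section~\ref{sec:definitions} fixes the setting and recalls what
we need about the contact process. The test functions are built in Section~\ref{sec:spatial}, and
the generator inequality is proved in Section~\ref{sec:comparison}.
Section~\ref{sec:main} contains the theorem, and Section~\ref{sec:final} a few comments.

\section{Terminology and standing assumptions}
\label{sec:definitions}

Throughout, $X$ is a countably infinite set, $o\in X$ is fixed, and
$\mu:X\times X\to[0,\infty)$. We write $x\to y$ if $\mu(x,y)>0$; this relation need not be
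symmetric, and paths always follow the arrows. As in \cite{BZ09}, we assume that
for some constants $K,D$ and all $x$
\[
\sum_{y}\mu(x,y)\le K,\qquad |\{y:x\to y\}|\le D,
\]
and that $X$ is connected. Here a set is called \emph{connected} if from each of its vertices there
is a path to each other one which stays inside the set. Let $d(x,y)$ be the length of a shortest path from
$x$ to $y$. The balls $\{y:d(x,y)\le r\}$ have at most $1+D+\dots+D^r$ vertices.
We write $\mu^{(n)}$ for the $n$-th power of the matrix $\mu$, and
\[
\mu f(x):=\sum_y\mu(x,y)f(y),\qquad \langle\eta,f\rangle:=\sum_x\eta(x)f(x).
\]
An \emph{automorphism} is a bijection $\gamma$ of $X$ with $\mu(\gamma x,\gamma y)=\mu(x,y)$ for all
$x,y$. The graph is \emph{quasi-transitive} if the group of automorphisms has finitely many orbits.

The BRW$_m$ is the Markov chain $\{\eta_t^m\}_{t\ge0}$ on the configurations $\eta\in\N^X$ with
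$|\eta|:=\sum_x\eta(x)<\infty$ whose generator is
\[
\cL_mF(\eta)=\sum_x\eta(x)\Big(F(\eta-\delta_x)-F(\eta)
+\lambda\sum_{y:\,\eta(y)<m}\mu(x,y)\big(F(\eta+\delta_y)-F(\eta)\big)\Big).
\]
The BRW is the case $m=\infty$. Unless otherwise stated, $\eta_0^m=\delta_o$.
If $m\le m'\le\infty$ and $\eta^m_0\le\eta^{m'}_0$, the usual coupling gives
$\eta^m_t\le\eta^{m'}_t$ for all $t$: at a vertex where two ordered configurations agree, the
death rates are equal and the birth rates are ordered. In particular $\lambda_s^m$ and
$\lambda_w^m$ are nonincreasing in $m$, and
\begin{equation}\label{eq:order}
\lambda_s\le\lambda_s^m,\qquad\lambda_w\le\lambda_w^m\le\lambda_s^m.
\end{equation}

The contact process with infection rate $\beta$ and recovery rate $\eps$ is the Markov chain
$\{\xi_t\}_{t\ge0}$ on the finite subsets of $\Z$ with generator
\[
\cG F(A)=\sum_{i\in A}\Big(\eps\big(F(A\setminus\{i\})-F(A)\big)
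+\beta\sum_{j=i\pm1}\big(F(A\cup\{j\})-F(A)\big)\Big).
\]
We always take $\xi_0=\{0\}$. If $\beta>2\eps$, then
$\theta:=\Prob(\xi_t\ne\emptyset\text{ for all }t)>0$
(see \cite{HL78} or \cite[Section VI.1]{L85}). The following consequence is well known;
we recall the crossing argument.

\begin{lem}\label{lem:contact}
If $\beta>2\eps$, then $\Prob(0\in\xi_t)\ge\theta^3/4$ for all $t\ge0$.
\end{lem}

\begin{proof}
In the graphical representation \cite[Section III.6]{L85}, consider the events that there is an
infection path from $(0,0)$ to $[0,\infty)\times\{t\}$, from $(0,0)$ to $(-\infty,0]\times\{t\}$,
and from $\Z\times\{0\}$ to $(0,t)$. The first two have probability at least $\theta/2$ by
symmetry, and the third at least $\theta$ by time reversal. They are increasing, so by
Harris' inequality they occur together with probability at least $\theta^3/4$. In that case the
third path meets one of the other two, and therefore $0\in\xi_t$.
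\end{proof}

\section{Spatial chains of test functions}
\label{sec:spatial}

This section is deterministic, except for one first moment bound. We begin by merging the two
hypotheses of the theorem into one.

\begin{lem}\label{lem:ray}
Suppose that $(X,\mu)$ is quasi-transitive or has an automorphism with an infinite orbit.
Then there are automorphisms $\gamma_0=\mathrm{id},\gamma_1,\gamma_2,\dots$ such that
\begin{equation}\label{eq:ray}
\text{the vertices $\gamma_jo$ are distinct and }\ \sup_j d(\gamma_jo,\gamma_{j+1}o)<\infty .
\end{equation}
\end{lem}

\begin{proof}
If $x_0$ has an infinite orbit under $\gamma$, take $\gamma_j=\gamma^j$. Indeed, if
$\gamma^no=o$ for some $n\ge1$, a ball around $o$ would contain all the vertices $\gamma^{nk}x_0$.

In the quasi-transitive case there is $r$ such that every vertex $y$ has a vertex $y'$ in the orbit
of $o$ with $d(y,y')\le r$ and $d(y',y)\le r$; we take $o'=o$. By K\"onig's lemma there is a
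path $o=y_0\to y_1\to\cdots$ with $d(o,y_n)=n$, so that $|d(o,y_n')-n|\le r$.
It suffices to choose $\gamma_j$ with $\gamma_jo=y'_{(2r+1)j}$.
\end{proof}

We call a family of finitely supported functions $f_i:X\to[0,\infty)$, $i\in\Z$, a
\emph{$\lambda$-chain} if $f_0(o)>0$ and there are $\alpha,\beta,\sigma>0$ such that
\begin{enumerate}
\item[(a)] $f_i\ge\alpha$ on the support of $f_i$, for all $i$;
\item[(b)] $\sum_i f_i\le\sigma$ on $X$;
\item[(c)] $e^{-\sigma}\lambda\mu f_i\ge e^{\sigma}f_i+\beta(f_{i-1}+f_{i+1})$ on $X$, for all $i$.
\end{enumerate}

\begin{lem}\label{lem:chain}
If \eqref{eq:ray} holds and $\lambda>\lambda_s$, then there exists a $\lambda$-chain.
\end{lem}

\begin{proof}
In the BRW with parameter $\lambda'$, the expected number of particles which ever live at $o$ is
$\sum_n(\lambda')^n\mu^{(n)}(o,o)$. This series must diverge for some $\lambda'<\lambda$, hence
$\lambda^n\mu^{(n)}(o,o)>1$ for some $n\ge1$. Let $B$ be the finite connected set of vertices lying on
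paths of length $n$ from $o$ to $o$. The restriction of $\lambda\mu$ to $B\times B$ has
Perron--Frobenius eigenvalue $\rho>1$. Extending its positive eigenvector by zero, we get a function
$g\ge0$ with support $B$ such that $\lambda\mu g\ge\rho g$.

Put $\tau_j=\gamma_j^{-1}\gamma_{j+1}$ and $g_j=g\circ\tau_j^{-1}$. By \eqref{eq:ray} the sets
$\tau_jB$ all lie in one ball around $o$. Thus there are only finitely many distinct functions $g_j$,
and some finite connected set $C$ contains $B$ and all the $\tau_jB$. Let $\ell=|C|$ and
$Tu:=\mathbf 1_C\cdot\lambda\mu u$. We pass from $g$ to $g_j$ through the list
\begin{equation}\label{eq:list}
g,\ Tg,\ \dots,\ T^\ell g,\ T^\ell g_j,\ \dots,\ Tg_j,\ g_j .
\end{equation}
For $u=g$ or $u=g_j$ we have $Tu\ge\rho u$, and so
\[
\lambda\mu(T^ku)\ge T^{k+1}u\ge\rho\,T^ku\qquad(k\ge0).
\]
Since $C$ is connected, it follows also that $T^\ell u$ has support $C$.
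Consequently every member $v$ of \eqref{eq:list} satisfies $\lambda\mu v\ge\rho v$, and $\mu v$ is
positive on the supports of the members adjacent to $v$.

Compose the $j$-th list with $\gamma_j^{-1}$. It then runs from $g\circ\gamma_j^{-1}$ to
$g\circ\gamma_{j+1}^{-1}$, so we may join these lists at their common ends into a sequence
$h_0=g,h_1,h_2,\dots$. Set $h_{-i}=h_i$. As there are only finitely many distinct lists
\eqref{eq:list}, the nonzero values of the $h_i$ form a finite set, and there is $c>0$ such that
\begin{equation}\label{eq:h}
\lambda\mu h_i\ge\rho h_i,\qquad\lambda\mu h_i\ge c\,(h_{i-1}+h_{i+1})\qquad(i\in\Z).
\end{equation}
The functions coming from the $j$-th list are supported in $\gamma_jC$. If $x\in\gamma_jC$, then
$d(x,\gamma_jo)\le\max_{z\in C}d(z,o)$. Since the $\gamma_jo$ are distinct, the number of such $j$ is
bounded uniformly in $x$. Hence $N:=\sup_x\sum_ih_i(x)<\infty$.

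Finally, define $\sigma$ by $e^{3\sigma}=\rho$ and let $f_i=\sigma h_i/N$. Then (a) and (b) hold, and by \eqref{eq:h}
\[
e^{-\sigma}\lambda\mu f_i-e^\sigma f_i\ge(e^{-\sigma}-e^{-2\sigma})\lambda\mu f_i
\ge c\,(e^{-\sigma}-e^{-2\sigma})(f_{i-1}+f_{i+1}),
\]
which is (c).
\end{proof}

\begin{rem}
For the simple random walk on $\Z$ and $\lambda>1$ the chain can be written down at once. Choose an integer $L$ with
$\rho:=\lambda\cos(\pi/2L)>1$ and let $h_i(x)=\cos(\pi(x-i)/2L)\mathbf 1_{\{|x-i|<L\}}$.
Then $\lambda\mu h_i=\frac\lambda2(h_{i-1}+h_{i+1})\ge\rho h_i$, which is \eqref{eq:h}.
\end{rem}

\section{The comparison with a contact process}
\label{sec:comparison}

Fix a $\lambda$-chain $\{f_i\}_{i\in\Z}$ with constants $\alpha,\beta,\sigma$. For finite $A\subset\Z$ put
\[
f_A:=\sum_{i\in A}f_i,\qquad H(\eta,A):=e^{-\langle\eta,f_A\rangle}.
\]
Let $\{\xi_t\}_{t\ge0}$ be the contact process with infection rate $\beta$, the constant in (c), and
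with an arbitrary recovery rate $\eps>0$. In what follows $\cL_m$ acts on the first variable of $H$ and $\cG$ on the second.

\begin{lem}\label{lem:dual}
Let $m$ be so large that
\begin{equation}\label{eq:m}
e^\sigma z\le\eps(e^z-1)-2\beta\qquad\text{for all }z\ge\alpha m .
\end{equation}
Then $\cL_mH\le\cG H$, and for all $t\ge0$
\begin{equation}\label{eq:dual}
\E\,e^{-\langle\eta_t^m,f_0\rangle}\le\E\,e^{-f_{\xi_t}(o)} .
\end{equation}
\end{lem}

\begin{proof}
Fix $\eta$ and $A$, and write $z_i=\langle\eta,f_i\rangle$. By (b), $0\le f_A\le\sigma$, so that
$e^{f_A}-1\le e^\sigma f_A$ and $1-e^{-f_A}\ge e^{-\sigma}f_A$. Therefore
\[
\frac{\cL_mH}{H}=\sum_x\eta(x)\Big(e^{f_A(x)}-1-\lambda\sum_{y:\,\eta(y)<m}\mu(x,y)
\big(1-e^{-f_A(y)}\big)\Big)\le\sum_{i\in A}U_i,
\]
where
\[
U_i:=e^\sigma z_i-e^{-\sigma}\lambda\sum_x\eta(x)\sum_{y:\,\eta(y)<m}\mu(x,y)f_i(y).
\]
On the other hand,
\[
\frac{\cG H}{H}=\sum_{i\in A}\Big(\eps(e^{z_i}-1)-\beta\sum_{j=i\pm1,\ j\notin A}(1-e^{-z_j})\Big)
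\ge\sum_{i\in A}V_i,
\]
where
\[
V_i:=\eps(e^{z_i}-1)-\beta\sum_{j=i\pm1}(1-e^{-z_j}).
\]
We check that $U_i\le V_i$. If $\eta<m$ on the support of $f_i$, then by (c) and $1-e^{-z}\le z$,
\[
U_i=\langle\eta,\,e^\sigma f_i-e^{-\sigma}\lambda\mu f_i\rangle\le-\beta(z_{i-1}+z_{i+1})\le V_i .
\]
Otherwise $z_i\ge\alpha m$ by (a), and \eqref{eq:m} gives
\[
U_i\le e^\sigma z_i\le\eps(e^{z_i}-1)-2\beta\le V_i .
\]
This proves that $\cL_mH\le\cG H$.

Now take the two processes independent, and let $\varphi(s,t)=\E H(\eta_s^m,\xi_t)$. We have $0\le H\le1$,
$|\cL_mH|\le(1+\lambda K)|\eta|$ and $|\cG H|\le(\eps+2\beta)|A|$. Both population sizes are
dominated by Yule processes, so their suprema over bounded time intervals are integrable.
By Dynkin's formula and dominated convergence, $\varphi$ has the continuous partial derivatives
$\partial_s\varphi=\E\,\cL_mH(\eta^m_s,\xi_t)$ and $\partial_t\varphi=\E\,\cG H(\eta^m_s,\xi_t)$.
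Hence $s\mapsto\varphi(s,t-s)$ is nonincreasing on $[0,t]$, and $\varphi(t,0)\le\varphi(0,t)$ is \eqref{eq:dual}.
\end{proof}

\section{Approximation of $\lambda_s$ by $\lambda_s^m$}
\label{sec:main}

We can now prove the theorem of Bertacchi and Zucca.

\begin{teo}\label{th:main}
Let $(X,\mu)$ be as in Section~\ref{sec:definitions}, and assume one of the following:
\begin{enumerate}
\item $(X,\mu)$ is quasi-transitive;
\item there are an automorphism $\gamma$ and a vertex $x_0$ with $\gamma^nx_0\ne x_0$ for all $n\ge1$.
\end{enumerate}
Then
\[
\lim_{m\to\infty}\lambda_s^m=\lambda_s\ge\lim_{m\to\infty}\lambda_w^m\ge\lambda_w .
\]
In particular, $\lambda_w^m\downarrow\lambda_w$ whenever $\lambda_s=\lambda_w$.
\end{teo}

\begin{proof}
Let $\lambda>\lambda_s$. Lemmas~\ref{lem:ray} and~\ref{lem:chain} provide a $\lambda$-chain; let
$B$ be the support of $f_0$. Take $\eps=\beta/3$ and any $m$ satisfying \eqref{eq:m}.
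By Lemmas~\ref{lem:dual} and~\ref{lem:contact}, for all $t\ge0$,
\[
\begin{split}
\Prob(\eta_t^m\not\equiv0\text{ on }B)&\ge1-\E\,e^{-\langle\eta_t^m,f_0\rangle}
\ge1-\E\,e^{-f_{\xi_t}(o)}\\
&\ge(1-e^{-f_0(o)})\,\Prob(0\in\xi_t)\ge(1-e^{-f_0(o)})\,\theta^3/4=:p>0 .
\end{split}
\]
Since $B$ is finite and $X$ is connected,
$q:=\min_{x\in B}\Prob(\eta^m_1(o)>0\mid\eta_0^m=\delta_x)$ is positive. The Markov property and
monotonicity in the initial configuration give $\Prob(\eta^m_n(o)>0)\ge pq$ for every integer $n\ge1$.
Thus, with probability at least $pq$, the vertex $o$ is occupied at infinitely many integer times.

We have shown that $\lambda_s^m\le\lambda$ for all large $m$. As $\lambda>\lambda_s$ is arbitrary,
all the assertions follow from \eqref{eq:order} and the monotonicity in $m$.
\end{proof}

\section{Final remarks}
\label{sec:final}

The symmetry of the graph serves only to produce a $\lambda$-chain. On any graph as in
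Section~\ref{sec:definitions} which carries such a chain, the proof of Theorem~\ref{th:main}
gives $\lambda_s^m\le\lambda$ as soon as $m$ satisfies \eqref{eq:m} with $\eps=\beta/3$. This is an
explicit condition on $m$ in terms of the three constants $\alpha$, $\beta$ and $\sigma$.

When $\lambda_w<\lambda_s$, Theorem~\ref{th:main} does not identify the limit of $\lambda_w^m$.
Separate results in \cite[Section 6]{BZ09} show that it is $\lambda_w$ for random walks with drift on
$\Z^d$ and for the simple random walk on homogeneous trees, and we have not reproved them here.
It would be interesting to know whether test functions which move with time can give this
conclusion on every quasi-transitive graph.

\end{document}
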